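\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ch}{\mbox{\sc ch}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Search}{\mbox{\sc Search}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Minimum Perimeter-Sum Partitions by Sorting and Scanning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane. The minimum perimeter-sum problem asks to split $P$ into two subsets whose convex hulls have the smallest possible total perimeter. Abrahamsen, de Berg, Buchin, Mehr, and Mehrabi showed that it can be solved in $O(n\log^2 n)$ time and space. We give a short proof of their theorem. The geometry follows from Cauchy's perimeter formula, and the algorithm only sorts points and inserts them into convex hulls. It uses $O(n)$ space. A more careful implementation of the same algorithm runs in $O(n\log n)$ time, which is optimal.
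\end{abstract}

\section{Introduction}

In a geometric clustering problem one divides a point set into groups so as to minimize some measure of their size. We consider two groups in the plane, measured by the length of the fence needed to enclose them. For a finite non-empty set $X$, let $\ch(X)$ be its convex hull and let $\per(X)$ be the perimeter of $\ch(X)$. A point has perimeter zero, and a segment has perimeter twice its length. Given a set $P$ of $n\geq2$ points, the \emph{minimum perimeter-sum problem} asks for a partition $(P_1,P_2)$ of $P$ into non-empty sets that minimizes the \emph{cost} $\per(P_1)+\per(P_2)$.

Mitchell and Wynters~\cite{mw} solved the problem in $O(n^2)$ time in 1991 and asked for a subquadratic algorithm. Partitions into more than two sets were treated by Capoyleas et al.~\cite{crw} and later by Abrahamsen et al.~\cite{fencing}. The question of Mitchell and Wynters was answered in 2017 by Abrahamsen, de Berg, Buchin, Mehr, and Mehrabi~\cite{abbmm}. Their algorithm originally took $O(n\log^4n)$ time. With a data structure of Oh and Ahn~\cite{oa} it takes $O(n\log^2n)$ time and space, and we know of no better bound or simpler proof.

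The proof in~\cite{abbmm} has three parts. A sequence of deformation arguments shows that the two optimal hulls either can be separated by a line with one of $O(1)$ orientations, or are far apart compared with the smaller perimeter. For the second case, a case analysis on a compressed quadtree yields $O(n)$ squares, each of which is cut by about $2.4\cdot10^8$ halfplanes. Finally, the resulting candidates are evaluated using the three-level range trees of~\cite{oa}.

\subsection{Our contribution}

We give a proof that needs no deformations, quadtrees, or range searching. By Cauchy's formula, the cost of a partition is $\per(P)$ plus the integral of the minimum of two support functions. For an optimal partition this integral is negative. Two short estimates then show that, in one of sixteen coordinate systems, one cluster is cut off by a vertical line or by an axis-parallel quadrant. In the second case, any one point of the cluster determines an ordering of $P$ of which the cluster is a prefix. We find such a point by divide and conquer on the vertices of $\ch(P)$.

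Section~\ref{se:exact} contains the complete proof of the $O(n\log^2n)$ bound, with linear space. Beyond Cauchy's formula, it uses only textbook facts on convex hulls. Section~\ref{se:optimal} is an addition that lowers the running time to $O(n\log n)$. As in~\cite{abbmm}, we work in the real RAM with square roots, but we do not need the extra operations assumed there for building quadtrees. We make no general-position assumption.

Several ideas are borrowed. From~\cite{abbmm} we take the comparison of the optimal cost with $\per(P)$, the distinction between large and small angles, and the scan in a few fixed directions for large angles. Lemma~\ref{le:line} is a sharper form of their angle inequality, with a different proof. Cuts in a few directions also underlie recent algorithms for minimizing sums of radii; see da Fonseca and Gerard~\cite{fg}. Integration over directions is a classical way to compare perimeters; see~\cite{ag} for a recent example. Our recursion splits the points as Quickhull~\cite{eddy} does, except that it splits at a median hull vertex.

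\section{The exact algorithm}\label{se:exact}

We first describe the shape of an optimal partition and then show how to search all partitions of that shape.

\subsection{Geometric properties of an optimal partition}

Let $v_0,\dots,v_m$ be the vertices of $\ch(P)$ in clockwise order, from the rightmost of the highest points to the highest of the rightmost points. We call this sequence the \emph{north-east chain}. Along it, $x$ strictly increases and $y$ strictly decreases. For points $v$ and $p$, define
\[
\kappa_v(p)\ :=\ \min(p_x-v_x,\ p_y-v_y).
\]
The sets $\{p:\kappa_v(p)\geq c\}$ are nested quadrants with corners on the line of slope~$1$ through~$v$.

\begin{theorem}\label{th:structure}
Let $(P_1,P_2)$ be an optimal partition of $P$. Then $\ch(P_1)$ and $\ch(P_2)$ are disjoint. Moreover, after possibly exchanging $P_1$ and $P_2$ and rotating $P$ by a multiple of $\pi/8$, one of the following holds.
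\begin{enumerate}[(i)]
\item A vertical line strictly separates $P_1$ from $P_2$.
\item $P_1$ contains a vertex of the north-east chain but neither $v_0$ nor $v_m$, and $\kappa_v(a)>\kappa_v(b)$ for all $v,a\in P_1$ and $b\in P_2$.
\end{enumerate}
\end{theorem}

Write $u(\theta):=(\cos\theta,\sin\theta)$, with angles taken modulo $2\pi$. The \emph{support function} of a finite non-empty set $X$ is $h_X(\theta):=\max_{p\in X}\ip{p}{u(\theta)}$. Cauchy's formula~\cite{santalo} states that, for any choice of origin,
\[
\per(X)\ =\ \int_0^{2\pi}h_X(\theta)\,d\theta .
\]
Deleting a vertex of $\ch(P)$ strictly decreases the perimeter, and that vertex alone has perimeter zero. Hence the optimal cost is less than $\per(P)$. Let $h_1,h_2$ be the support functions of $P_1,P_2$. Since $h_P=\max(h_1,h_2)$, we obtain
\begin{equation}\label{eq:neg}
\int_0^{2\pi}\min(h_1,h_2)\ =\ \per(P_1)+\per(P_2)-\per(P)\ <\ 0 .
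\end{equation}
This is the only consequence of optimality that we use. Each of the next three lemmas applies it with a convenient origin.

\begin{lemma}\label{le:arc}
The hulls $\ch(P_1)$ and $\ch(P_2)$ are disjoint. The function $h_1-h_2$ has exactly two zeros on the circle of directions. It is positive on one of the open arcs between them and negative on the other.
\end{lemma}
\begin{proof}
If the hulls had a common point, taking it as the origin would give $h_1,h_2\geq0$, contradicting~\eqref{eq:neg}. So we can choose coordinates in which $P_1$ lies in $x>0$ and $P_2$ lies in $x<0$. Then $h_1-h_2$ is positive at $0$ and negative at $\pi$. For $0<\theta<\pi$ and $t:=\cot\theta$, it has the sign of
\[
\max_{a\in P_1}(ta_x+a_y)\ -\ \max_{b\in P_2}(tb_x+b_y).
\]
This expression increases strictly with $t$, so there is exactly one zero in $(0,\pi)$. By symmetry, there is exactly one in $(\pi,2\pi)$.
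\end{proof}

Let $I$ be the open arc on which $h_1>h_2$, and let $\varphi$ be its length. The arc does not depend on the origin. By exchanging $P_1$ and $P_2$ if necessary, we may assume that $\varphi\leq\pi$. We show that a long arc $I$ leads to~(i) and a short one to~(ii).

Call a direction $\theta$ \emph{separating} if $\ip{a}{u(\theta)}>\ip{b}{u(\theta)}$ for all $a\in P_1$ and $b\in P_2$. The set $S$ of separating directions is a finite intersection of open half-circles, so it is an open arc.

\begin{lemma}\label{le:line}
The arc $S$ has length at least $\varphi/2$.
\end{lemma}
\begin{proof}
Take a point of $P_1$ as the origin, so that $h_1\geq0$. Let
\[
g(\theta)\ :=\ h_2(\theta)+h_1(\theta+\pi)\ =\ \max_{a\in P_1,\,b\in P_2}\ip{b-a}{u(\theta)}.
\]
Since $\varphi\leq\pi$, the arcs $I$ and $I+\pi$ are disjoint. Now $\min(h_1,h_2)$ equals $h_2$ on $I$ and equals $h_1\geq0$ elsewhere. Hence~\eqref{eq:neg} gives
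\[
\int_I g\ =\ \int_Ih_2+\int_{I+\pi}h_1\ \leq\ \int_0^{2\pi}\min(h_1,h_2)\ <\ 0 .
\]
On the other hand, let $J\subseteq I$ be an arc whose midpoint $\theta$ is not separating. Choose $a\in P_1$ and $b\in P_2$ with $\ip{b-a}{u(\theta)}\geq0$. By symmetry, the vector $\int_Ju$ is a non-negative multiple of $u(\theta)$, and so $\int_Jg\geq\ip{b-a}{\int_Ju}\geq0$.

Thus, however we cut $I$ into two arcs, one of them has a separating midpoint. Write $I=(\gamma,\gamma+\varphi)$ and cut at $\gamma+2\delta$. We find that for every $\delta\in(0,\varphi/2)$, at least one of $\gamma+\delta$ and $\gamma+\delta+\varphi/2$ lies in $S$. These two directions range over the two halves of $I$, so $S$ has measure at least $\varphi/2$.
\end{proof}

\begin{lemma}\label{le:quadrant}
If $I\subseteq(0,\pi/2)$, then $\kappa_v(a)>\kappa_v(b)$ for all $v,a\in P_1$ and $b\in P_2$.
\end{lemma}
\begin{proof}
Suppose that $\kappa_v(b)\geq\kappa_v(a)$. Move the origin to $v+\kappa_v(a)\cdot(1,1)$. Then $v=(r,r)$ for some $r$, and $\min(b_x,b_y)\geq\min(a_x,a_y)=0$. Reflection in the line $x=y$ preserves all hypotheses, so we may assume that $a=(0,t)$ with $t\geq0$.

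On $[0,\pi/2]$ both $h_1$ and $h_2$ are non-negative, because $a$ and $b$ have non-negative coordinates. On $[\pi/2,2\pi]$ we have $\min(h_1,h_2)=h_1$, which we bound from below using first $a$ and then $v$. This gives
\[
\int_0^{2\pi}\min(h_1,h_2)\ \geq\ \int_{\pi/2}^{3\pi/2}t\sin\theta\,d\theta\ +\ \int_{3\pi/2}^{2\pi}r(\cos\theta+\sin\theta)\,d\theta\ =\ 0+0,
\]
contradicting~\eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
The hulls are disjoint by Lemma~\ref{le:arc}. If $\varphi>\pi/3$, then by Lemma~\ref{le:line} the arc $S$ is longer than $\pi/6$, so it contains a multiple of $\pi/8$. Rotating this direction to $0$ gives~(i).

If $\varphi\leq\pi/3$, rotate by a multiple of $\pi/8$ so that $I$ starts in $(0,\pi/8]$. Since $\pi/8+\pi/3<\pi/2$, the closure of $I$ lies in $(0,\pi/2)$. Hence $h_2>h_1$ at $0$ and at $\pi/2$, and so $v_0,v_m\in P_2$. The points of $P$ that are extreme in a direction from $I$ belong to $P_1$, and they include a vertex of the north-east chain. Lemma~\ref{le:quadrant} gives the rest of~(ii).
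\end{proof}

\subsection{The algorithm}

We can now prove the main theorem of~\cite{abbmm}, with a smaller space bound.

\begin{theorem}\label{th:main}
A minimum perimeter-sum partition of $n$ points in the plane can be computed in $O(n\log^2n)$ time and $O(n)$ space.
\end{theorem}

For each of the sixteen rotations of $P$ we run two procedures, one for each case of Theorem~\ref{th:structure}. Each computes the exact costs of certain partitions, and we return the cheapest partition seen.

The only subroutine is a \emph{scan}. Given a sequence of $s$ points, it computes the perimeters of all prefixes in $O(s\log s)$ time and $O(s)$ space by the usual incremental method (cf.~\cite{preparata}). Keep the upper and lower hulls in balanced search trees ordered by $x$-coordinate. Locate each new point in both trees. If it lies outside the hull, insert it and delete neighbors until convexity is restored. Update the perimeter whenever an edge appears or disappears. A point enters and leaves each tree at most once, which gives the time bound. Scanning the reversed sequence gives the perimeters of all suffixes.

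\subsubsection{Partitions by a vertical line}

Sort $P$ by $x$-coordinate and scan it in both directions. In $O(n\log n)$ time this gives the cost of every partition into a prefix and a suffix. In case~(i), the optimal partition is one of these.

\subsubsection{Partitions by a quadrant}

Compute $\per(P)$ and the north-east chain $v_0,\dots,v_m$ in $O(n\log n)$ time. If $m<2$, case~(ii) cannot occur and we stop. For $i<j$, let $Q_{ij}$ be the set of points of $P$ strictly above the line through $v_i$ and $v_j$, and let $Q^+_{ij}:=Q_{ij}\cup\{v_i,v_j\}$.

Since $v_i$ and $v_j$ are vertices of $\ch(P)$, this line meets $\ch(P)$ exactly in the segment $v_iv_j$. Hence $Q_{ij}$ lies in the convex polygon $v_iv_{i+1}\cdots v_j$, and therefore in the interior of the axis-parallel bounding box of $v_iv_j$. It follows that for $i<k<j$ the sets $Q_{ik}$ and $Q_{kj}$ are disjoint subsets of $Q_{ij}$.

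Removing a set $X\subseteq Q_{ij}$ from $P$ does not change the part of the hull on or below the line. The part on or above the line becomes $\ch(Q^+_{ij}\setminus X)$. Thus, for non-empty $X\subseteq Q_{ij}$, the cost of the partition $(X,P\setminus X)$ is
\begin{equation}\label{eq:local}
\per(X)+\per(Q^+_{ij}\setminus X)+\per(P)-\per(Q^+_{ij}).
\end{equation}

We compute $Q_{0m}$ and call $\Search(0,m)$. The call $\Search(i,j)$ receives $Q_{ij}$. It returns at once if $j=i+1$, and otherwise proceeds as follows.
\begin{enumerate}
\item Let $k:=\lfloor(i+j)/2\rfloor$, and sort $Q_{ij}$ by decreasing $\kappa_{v_k}$, breaking ties arbitrarily.
\item Scan the sorted list forwards. Then scan it backwards, starting from the two points $v_i,v_j$. Evaluate~\eqref{eq:local} for every non-empty prefix $X$ of the list.
\item Extract $Q_{ik}$ and $Q_{kj}$ from $Q_{ij}$, and call $\Search(i,k)$ and $\Search(k,j)$.
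\end{enumerate}

\begin{lemma}\label{le:search}
In case~(ii) of Theorem~\ref{th:structure}, some call evaluates the prefix $X=P_1$.
\end{lemma}
\begin{proof}
Say that a call $\Search(i,j)$ is \emph{promising} if $v_i,v_j\in P_2$ and some vertex between them on the chain is in $P_1$. The first call is promising. If a promising call has $v_k\in P_2$, then one of its two recursive calls is promising. Hence some promising call has $v_k\in P_1$.

For this call, $P_1\subseteq Q_{ij}$. Otherwise the segment from $v_k$ to some point of $P_1$ would meet the line through $v_i$ and $v_j$. It would do so inside $\ch(P)$, hence in the segment $v_iv_j\subseteq\ch(P_2)$, although the two hulls are disjoint. Now~(ii) with $v=v_k$ shows that $P_1$ is a prefix of the sorted list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every value computed is the cost of a partition of $P$. By Theorem~\ref{th:structure} and Lemma~\ref{le:search}, an optimal partition is among them. The recursion has $O(n)$ calls on $O(\log n)$ levels, and the sets $Q_{ij}$ on one level are disjoint. So each level takes $O(n\log n)$ time. Processing the levels one at a time requires $O(n)$ space. To report the partition, each call copies its best prefix if that prefix beats the best cost so far.
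\end{proof}

\section{An optimal implementation}\label{se:optimal}

The orders used by $\Search$ are special enough that sorting and search trees can be avoided inside the recursion.

\begin{theorem}\label{th:optimal}
A minimum perimeter-sum partition of $n$ points in the plane can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
It suffices to execute one call $\Search(i,j)$, apart from its recursive calls, in $O(1+|Q_{ij}|)$ time. We keep $Q_{ij}$ in two lists, sorted lexicographically by $(x,y)$ and by $(y,x)$. These are sorted once at the root and then filtered in Step~3.

\mypara{Sorting.}
Take $v_k$ as the origin and write $\kappa:=\kappa_{v_k}$. Call a point $p$ \emph{left} if $p_x\leq p_y$, and \emph{right} otherwise. Let $\key(p)$ be $(p_x,p_y)$ for a left point and $(p_y,p_x)$ for a right point. The first entry of $\key(p)$ is $\kappa(p)$, so in Step~1 we may sort by lexicographically decreasing key. This takes linear time: merge the left points of the first list with the right points of the second.

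\mypara{Inserting a point.}
We store the current hull as a circular doubly linked list. A point $p$ outside the hull \emph{sees} a vertex $w$ if the segment $pw$ meets the hull only in $w$. Given such a vertex, we insert $p$ as in the algorithms of Graham~\cite{graham} and Melkman~\cite{melkman}: walk from $w$ in both directions to the tangents from $p$, and delete the vertices between the tangent points. This takes constant time plus constant time per deleted vertex, including the update of the perimeter. So a scan takes linear time if, for each new point, we can in constant time either find a vertex that it sees or conclude that it lies in the hull.

\mypara{The forward scan.}
Maintain pointers to the smallest inserted points in the two lexicographic orders. Both are hull vertices. Suppose that the new point $p$ is left. Every earlier point $q$ satisfies, lexicographically,
\[
(q_x,q_y)\ \geq\ \key(q)\ \geq\ \key(p)\ =\ (p_x,p_y).
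\]
So $p$ precedes the whole hull in the $(x,y)$ order, and it sees the smallest vertex in that order. If $p$ is right, the same argument applies to the $(y,x)$ order.

\mypara{The backward scan.}
All points of $Q_{ij}$ lie in the interior of the bounding box of $v_iv_j$. Hence the current upper hull runs from the left point $v_i$ to the right point $v_j$, and its edges have negative slope. Exactly one of these edges, $ab$, leads from a left point $a$ to a right point $b$. We maintain a pointer to it.

The new point $p$ satisfies $p_x\geq a_x$. This is clear if $a=v_i$. Otherwise $a$ was inserted before $p$, so $a_x=\kappa(a)\leq\kappa(p)\leq p_x$. In the same way, $p_y\geq b_y$.

If $p$ is strictly above the line through $a$ and $b$, then it sees $a$. We insert it, and one of its two edges takes over the role of $ab$. Otherwise, $p_y\geq b_y$ and the negative slope of $ab$ force $p_x\leq b_x$. Then $p$ lies vertically between the segments $ab$ and $v_iv_j$, so it is in the hull.

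\medskip
Each of the $O(\log n)$ levels now takes $O(n)$ time, and the work outside the recursion takes $O(n\log n)$ time.
\end{proof}

\section{Concluding remarks}

Abrahamsen et al.~\cite{abbmm} point out that collinear inputs encode the maximum-gap problem, which requires $\Omega(n\log n)$ time in the algebraic computation tree model~\cite{lw}. Theorem~\ref{th:optimal} is therefore optimal in that model. They also show that an exact algorithm with running time $T(n)$ yields a $(1+\varepsilon)$-approximation in $O(n+T(1/\varepsilon^2))$ time. This bound now becomes $O(n+\varepsilon^{-2}\log(1/\varepsilon))$.

Although we did not need the separation theorem of~\cite{abbmm}, it follows quickly from Lemma~\ref{le:line}. It states that the angle between the inner common tangents, which is the length of $S$, is at least $\pi/6$, or else the distance $d$ between the hulls is at least $\min(\per(P_1),\per(P_2))/250$. Suppose that $S$ is shorter than $\pi/6$, so that $\varphi<\pi/3$. Put the origin at a point of $\ch(P_1)$ nearest to $\ch(P_2)$. Then $h_2\geq-d$ and $h_1\leq\per(P_1)/2$, and~\eqref{eq:neg} gives
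\[
0\ >\ \per(P_1)+\int_I(h_2-h_1)\ \geq\ (1-\varphi/2)\,\per(P_1)-\varphi d .
\]
Hence $d>(3/\pi-1/2)\,\per(P_1)\geq0.45\,\per(P_1)$.

Inequality~\eqref{eq:neg} is specific to sums of perimeters. Our argument does not address the other objectives of Mitchell and Wynters~\cite{mw}, namely the larger perimeter, the larger area, and the sum of the areas.

\end{document}
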